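\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Bool}{Boole}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Sand}{Sandwich}
\DeclareMathOperator{\Probe}{Probe}
\DeclareMathOperator{\PProbe}{Partitioned-Probe}
\newcommand{\cproblem}[3]{\par\medskip\noindent{\bf #1}\\ INSTANCE: #2\\ QUESTION: #3\par\medskip}

\title{The sandwich problem for perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{sandwich problem} for a class of graphs asks whether a graph in which some pairs of vertices are undecided can be completed to a member of the class. Golumbic, Kaplan, and Shamir asked in 1995 for its complexity in the case of perfect graphs. We prove that this problem is NP-complete. So is the recognition of \emph{probe perfect graphs}, whether or not the set of probes is given.

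These results come from a dichotomy for hereditary classes that are closed under gluing along cliques and under the complementary operation. Such a class either contains all graphs, or its sandwich problem is NP-hard. As in Bodirsky and Pinsker's analog of Schaefer's theorem for graphs, we read pairs of vertices as Boolean variables and locate the hardness in the absence of four Boolean operations. The new step is a way of transmitting the value of one pair to another without leaving the class.

A second reduction shows that it is NP-hard to distinguish instances that can be completed to a comparability graph of height three from instances in which every completion has an induced cycle of a prescribed odd length.
\end{abstract}

\maketitle

\section{Motivation and the result}

In 1995, Golumbic, Kaplan, and Shamir~\cite{GKS} studied what becomes of the recognition problem for a class of graphs when the input graph is only partly known. For a class $\C$ of finite simple graphs, their problem reads as follows.

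\cproblem{$\Sand(\C)$}
{A finite set $W$, and two disjoint sets of two-element subsets of $W$, called the \emph{mandatory} and the \emph{forbidden} pairs.}
{Is there a graph in $\C$ with vertex set $W$ in which every mandatory pair is an edge and no forbidden pair is an edge?}

They determined the complexity of this problem for many of the classical subclasses of perfect graphs. It is in P for split graphs, threshold graphs, and cographs, and NP-complete for comparability graphs and permutation graphs, among others. Recall that a graph is \emph{perfect} if in each of its induced subgraphs the chromatic number equals the size of a largest clique. The sandwich problem for perfect graphs themselves was left open in~\cite{GKS}. Perfect graphs have since been characterized~\cite{CRST} and shown to be recognizable in polynomial time~\cite{CCLSV}. To our knowledge the sandwich problem has nevertheless remained open; see~\cite{FS,CCFS,BG}.

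As an example, take a cycle of length five whose edges are mandatory. Leave two disjoint chords undecided, and forbid the other three. Since the five-cycle $C_5$ is not perfect, a perfect solution contains at least one of the two chords. If instead all chords are forbidden and two disjoint edges of the cycle are undecided, then a perfect solution omits at least one of them. Single Boolean clauses are thus easy to express. The difficulty lies in combining many of them: the union of the pieces has long odd cycles, and a perfect solution has to provide chords for all of these.

Two closely related problems concern \emph{probe graphs}. Here the undecided pairs are all the pairs inside an independent set $N$. The vertices outside $N$ are called \emph{probes}.

\cproblem{$\PProbe(\C)$}
{A graph $G$ and an independent set $N$ of $G$.}
{Can $G$ be turned into a member of $\C$ by adding edges inside $N$?}

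In the problem $\Probe(\C)$ only $G$ is given, and the question is whether a suitable set $N$ exists. For perfect graphs, both problems have been conjectured to be in P~\cite{CKKLP}. The following theorem answers the question of Golumbic, Kaplan, and Shamir, and it refutes these conjectures unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
For the class $\C$ of perfect graphs, the problems $\Sand(\C)$, $\PProbe(\C)$, and $\Probe(\C)$ are NP-complete.
\end{theorem}

The proof uses little about perfect graphs beyond the fact that they can be glued together in two ways.

\begin{definition}
Let $G_1,G_2$ be graphs with vertex sets $V_1,V_2$, and let $K=V_1\cap V_2$.
\begin{itemize}
\item If $K$ is a clique in both graphs, then their \emph{clique sum} is the graph on $V_1\cup V_2$ whose edges are those of $G_1$ and those of $G_2$.
\item If $K$ is independent in both graphs, then their \emph{co-sum} is the graph on $V_1\cup V_2$ whose edges are those of $G_1$, those of $G_2$, and all pairs with one vertex in $V_1\setminus K$ and one in $V_2\setminus K$.
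\end{itemize}
A class of graphs is \emph{closed} if it contains the one-vertex graph and is closed under isomorphisms, induced subgraphs, clique sums, and co-sums. It is \emph{proper} if it does not contain all graphs.
\end{definition}

To \emph{replicate} a vertex $v$ means to add a new vertex adjacent to $v$ and to all neighbors of $v$. The class of perfect graphs is closed, and it is closed under replication. For the class of all graphs the three problems above are trivial, so the next theorem is a complexity dichotomy.

\begin{theorem}\label{thm:closed}
Let $\C$ be a closed class. Then either $\C$ contains all graphs, or $\Sand(\C)$ and $\PProbe(\C)$ are NP-hard. In the second case, if $\C$ is closed under replication, then $\Probe(\C)$ is NP-hard as well.
\end{theorem}

Our last main result covers classes that are not closed, and instances of bounded degree. The \emph{comparability graph} of a partial order joins two elements if they are comparable. We say that it has \emph{height three} if no chain has more than three elements. Such graphs are perfect.

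\begin{theorem}\label{thm:layers}
For every odd $k\geq 5$, it is NP-hard to distinguish between the following two cases for a sandwich instance.
\begin{enumerate}
\item[(a)] Some graph that respects the mandatory and the forbidden pairs is a comparability graph of height three.
\item[(b)] Every graph that respects these pairs contains an induced cycle of length $k$.
\end{enumerate}
This holds even if every vertex lies in at most $36$ pairs that are not forbidden.
\end{theorem}

\section{Discussion of our strategy}

Our first reduction is related to the work of Bodirsky and Pinsker~\cite{BP} on the problems Graph-SAT$(\Psi)$, in which one asks whether constraints from a fixed finite set $\Psi$ can be satisfied in an arbitrary graph. They show that the complexity of such a problem is governed by \emph{canonical} functions, for which the relation between two outputs depends only on the relations between the corresponding inputs. On pairs of distinct vertices, such a function acts as a Boolean operation. Apart from degenerate cases, tractability is explained by the operations min, max, majority, and minority of Schaefer's theorem~\cite{Schaefer}. Hardness is proved by coding a Boolean variable as a pair of vertices.

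We phrase our reduction in terms of this correspondence between graphs and Boolean constraints, but realize assignments differently. In~\cite{BP}, a Boolean assignment to disjoint pairs is realized at no cost, because the random graph contains every finite graph. Here the graph that realizes the assignment has to be perfect. We use the freedom that a sandwich instance leaves on the pairs between different pieces. Pieces that meet in a clique are left otherwise non-adjacent, and pieces that meet in an independent set are joined completely. Which of the two happens depends on the assignment.

In~\cite{BP}, Ramsey theory is needed to make functions canonical. We can do without it, because we construct gadgets that force different pairs to take the same value. These gadgets play the role that signal senders play for Ramsey graphs~\cite{BEL}.

The closest earlier results are the following. Dantas, de Figueiredo, da Silva, and Teixeira~\cite{DFST} proved NP-completeness of the sandwich problem for graphs without an induced cycle of a fixed length at least four. Cameron, Chaniotis, de Figueiredo, and Spirkl~\cite{CCFS} proved hardness for graphs without odd holes, that is, without induced odd cycles of length at least five. Using a forbidden subgraph with a few undecided pairs as a clause is standard in this line of work, and we do the same. Probe problems for forbidden induced subgraphs are studied in~\cite{FS}.

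Bodirsky and Guzm\'an-Pro~\cite{BG} formulated many sandwich problems as infinite-domain constraint satisfaction problems, and obtained hardness for perfect graphs of bounded clique number. The constraint satisfaction approach is continued in~\cite{BarsukovG} for matrix partitions. None of these results implies Theorem~\ref{thm:main}, since hardness of a sandwich problem passes neither to subclasses nor to superclasses.

\section{Tools from constraint satisfaction and graph theory}\label{sect:tools}

For a relation $R\subseteq\{0,1\}^q$, we write $\CSP(R,0,1)$ for the problem of deciding whether a conjunction of constraints of the forms $R(x_1,\dots,x_q)$, $x=0$, and $x=1$ has a Boolean solution. An operation on $\{0,1\}$ \emph{preserves} $R$ if applying it componentwise to tuples of $R$ always yields a tuple of $R$. The \emph{majority} operation returns the value taken by at least two of its three arguments. The \emph{minority} operation returns the sum of its three arguments modulo two.

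\begin{theorem}[from~\cite{Schaefer}; see~\cite{JCG} for this formulation]\label{thm:schaefer}
If $R$ is preserved by none of the operations $\min$, $\max$, majority, and minority, then $\CSP(R,0,1)$ is NP-complete.
\end{theorem}

We need two facts about perfect graphs.

\begin{theorem}[from~\cite{Lovasz}]\label{thm:lovasz}
The complement of a perfect graph is perfect. Replicating a vertex of a perfect graph yields a perfect graph.
\end{theorem}

\begin{theorem}[from~\cite{CCLSV,CRST}]\label{thm:recognition}
It can be decided in polynomial time whether a given graph is perfect.
\end{theorem}

The following consequence of Theorem~\ref{thm:lovasz} is well known.

\begin{lemma}\label{lem:perfect}
The class of perfect graphs is closed and proper.
\end{lemma}
\begin{proof}
An induced subgraph of a clique sum is a clique sum of induced subgraphs of the two summands. Optimal colorings of two graphs can be made to agree on a common clique by renaming colors. Hence, clique sums of perfect graphs are perfect. A co-sum is the complement of the clique sum of the complements, so co-sums of perfect graphs are perfect by Theorem~\ref{thm:lovasz}. The class is proper since it omits $C_5$.
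\end{proof}

\section{Overview of the proof}

Let $\C$ be a proper closed class, and let $n$ be the least number of vertices of a graph outside $\C$. The members of $\C$ with $n$ vertices form a Boolean relation with one coordinate for each pair of vertices. In Section~\ref{sect:canonical} we show that none of the four operations in Theorem~\ref{thm:schaefer} preserves this relation. Its constraint satisfaction problem is therefore NP-complete.

Section~\ref{sect:simulation} reduces this Boolean problem to $\Sand(\C)$. Every variable and every constraint receives its own vertices, and these are connected by \emph{wires}. A wire carries the value $1$ with its four end vertices forming a clique, and the value $0$ with these vertices forming an independent set. This allows us to attach all wires by clique sums and co-sums.

In Section~\ref{sect:probe} we pass from sandwich problems to probe problems, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:closed}. Section~\ref{sect:layers} proves Theorem~\ref{thm:layers} and does not depend on the three sections before it. Section~\ref{sect:classification} derives further classification results, including one for Graph-SAT over perfect graphs.

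\section{Additional conventions}

A \emph{pair} is a two-element set of vertices. Its \emph{value} in a graph is $1$ if it is an edge and $0$ otherwise. We write $G+e$ and $G-e$ for the graphs obtained from $G$ by adding and deleting the edge $e$.

A \emph{solution} of a sandwich instance is any graph on its vertex set that contains all mandatory pairs and no forbidden pair. A \emph{$\C$-solution} is a solution that belongs to $\C$.

When the two graphs in a clique sum or co-sum have no common vertex, we obtain their \emph{disjoint union} and their \emph{join}, respectively. Both summands are always induced subgraphs of a clique sum or co-sum. We use this without further mention.

Throughout Sections~\ref{sect:canonical} to~\ref{sect:probe}, we fix a proper closed class $\C$, and $n$ denotes the least number of vertices of a graph outside $\C$.

\section{Canonical behavior}\label{sect:canonical}

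This section identifies a hard Boolean relation inside $\C$, as well as two graphs from which we will build our gadgets.

\begin{definition}
Let $\Bool(\C)$ be the relation of arity $\binom n2$ on $\{0,1\}$ that consists of the vectors of values of the graphs in $\C$ with vertex set $\{1,\dots,n\}$.
\end{definition}

Applying a Boolean operation to such vectors means combining graphs on a common vertex set pair by pair. For instance, $\max$ forms unions and $\min$ forms intersections. This is how the canonical functions of~\cite{BP} act on tuples of distinct vertices.

\begin{proposition}\label{prop:hard}
The relation $\Bool(\C)$ is preserved by none of the operations $\min$, $\max$, majority, and minority. Hence, $\CSP(\Bool(\C),0,1)$ is NP-complete.
\end{proposition}

We first exhibit some graphs that every closed class contains.

\begin{lemma}\label{lem:small}
The class $\C$ contains every graph without two disjoint edges, and every graph without two disjoint non-edges.
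\end{lemma}
\begin{proof}
Apart from isolated vertices, a graph without two disjoint edges is empty, a star, or a triangle. It can therefore be built from single vertices by disjoint unions and joins. So can its complement, since complementation exchanges these two operations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
By Lemma~\ref{lem:small}, the relation $\Bool(\C)$ contains all vectors with at most one entry $1$, and all vectors with at most one entry $0$. By the choice of $n$, it does not contain all vectors.

Every vector is a maximum of vectors of the first kind, and a minimum of vectors of the second kind. This excludes $\max$ and $\min$. The majority of $x$, $y$, and the all-one vector is $\max(x,y)$, which excludes majority. The minority of $x$, $y$, and the zero vector is $x+y$ modulo two, and every vector is a sum of vectors of the first kind. This excludes minority. The last statement now follows from Theorem~\ref{thm:schaefer}.
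\end{proof}

\begin{lemma}\label{lem:critical}
There are graphs $A,B\notin\C$ with $n$ vertices each, two disjoint edges $a_1,a_2$ of $A$, and two disjoint non-edges $b_1,b_2$ of $B$, such that
$$A-a_1,\quad A-a_2,\quad B+b_1,\quad B+b_2$$
all belong to $\C$.
\end{lemma}
\begin{proof}
Among the graphs with $n$ vertices outside $\C$, let $A$ have the fewest edges and let $B$ have the most. Then deleting any edge of $A$, or adding any edge to $B$, gives a member of $\C$. The disjoint pairs exist by Lemma~\ref{lem:small}.
\end{proof}

We fix $A,B,a_1,a_2,b_1,b_2$ for the next two sections. For perfect graphs we have $n=5$ and $A=B=C_5$. The four graphs in Lemma~\ref{lem:critical} are then two paths and two five-cycles with one chord.

\section{Simulating Boolean constraints}\label{sect:simulation}

Together with Proposition~\ref{prop:hard}, the following proposition shows that $\Sand(\C)$ is NP-hard.

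\begin{proposition}\label{prop:simulation}
There is a polynomial-time reduction from $\CSP(\Bool(\C),0,1)$ to $\Sand(\C)$.
\end{proposition}

\subsection{Producing wires}

\begin{definition}
Let $e$ and $e'$ be disjoint pairs. A \emph{wire from $e$ to $e'$} is the following sandwich instance. Take a copy of $A$ and a copy of $B$ whose common vertices form a single pair $m$, in such a way that
$$a_1=e,\qquad a_2=m=b_1,\qquad b_2=e'.$$
The pairs $e$, $m$, and $e'$ are undecided. Every other pair inside one of the two copies is mandatory if it is an edge of that copy, and forbidden if it is not. Pairs that lie in neither copy are undecided. The vertices outside $e\cup e'$ are called \emph{private}.
\end{definition}

Note that every mandatory or forbidden pair of a wire contains a private vertex. In particular, the four pairs between $e$ and $e'$ are undecided.

\begin{lemma}\label{lem:wire}
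A wire from $e$ to $e'$ has the following properties.
\begin{enumerate}
\item In every $\C$-solution in which $e$ is an edge, $e'$ is an edge too.
\item There is a $\C$-solution in which $e\cup e'$ is a clique.
\item There is a $\C$-solution in which $e\cup e'$ is an independent set.
\end{enumerate}
\end{lemma}
\begin{proof}
A $\C$-solution contains neither $A$ nor $B$ as an induced subgraph. So if $e$ is an edge then $m$ is not, and if $m$ is not an edge then $e'$ is. This proves~(1).

For~(2), consider the graphs $A-m$ and $B+e'$. Both belong to $\C$, and $m$ is a non-edge in both. Their co-sum is therefore a $\C$-solution. In it, $e$ and $e'$ are edges. They lie on different sides of $m$, so all four pairs between them are edges as well.

For~(3), consider the graphs $A-e$ and $B+m$. Both belong to $\C$, and $m$ is an edge in both. Their clique sum is a $\C$-solution. In it, $e$ and $e'$ are non-edges, and there is no edge between them.
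\end{proof}

\subsection{Attaching the wires}

\begin{proof}[Proof of Proposition~\ref{prop:simulation}]
Let $\Phi$ be an instance of $\CSP(\Bool(\C),0,1)$. We may assume that $\Phi$ does not contain both $x=0$ and $x=1$ for any variable $x$. We construct a sandwich instance as follows.
\begin{itemize}
\item For every variable $x$, create a pair $p_x$ of new vertices. It is mandatory if $\Phi$ contains $x=1$, and forbidden if $\Phi$ contains $x=0$.
\item For every constraint $\phi$ of $\Phi$ that uses the relation $\Bool(\C)$, create a set $U_\phi$ of $n$ new vertices. The pairs $e$ of $U_\phi$ correspond to the arguments of $\phi$. Let $x(e)$ be the variable in the argument that corresponds to $e$.
\item For every such pair $e$, add a wire from $e$ to $p_{x(e)}$ and a wire from $p_{x(e)}$ to $e$, each with new private vertices.
\end{itemize}
All other pairs are undecided. Different wires never constrain the same pair, so the instance is well defined. Its number of vertices is linear in the size of $\Phi$.

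Suppose that the instance has a $\C$-solution. Assign to each variable $x$ the value of $p_x$. By Lemma~\ref{lem:wire}(1), every pair $e$ of $U_\phi$ has the same value as $p_{x(e)}$. Since $U_\phi$ induces a member of $\C$, the assignment satisfies $\phi$. It clearly also satisfies the constraints $x=0$ and $x=1$.

Conversely, let $s$ be a satisfying assignment for $\Phi$. On each set $U_\phi$, take the graph in which every pair $e$ has the value $s(x(e))$. This graph is in $\C$ because $s$ satisfies $\phi$. Form the disjoint union of these graphs. Then add the vertices of the pairs $p_x$ with $s(x)=1$ one at a time, each adjacent to all vertices present so far. Finally, add the vertices of the pairs $p_x$ with $s(x)=0$ as isolated vertices. We have used only disjoint unions and joins, so the resulting graph $G_0$ is in $\C$.

In $G_0$, every pair $p_x$ has the value $s(x)$. Moreover, for every pair $e$ of a set $U_\phi$, the four vertices of $e\cup p_{x(e)}$ form a clique if $s(x(e))=1$, and an independent set if $s(x(e))=0$.

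We now add the wires one after the other. A wire meets the graph constructed so far exactly in its four non-private vertices. If these form a clique, we take the clique sum with the solution from Lemma~\ref{lem:wire}(2). If they form an independent set, we take the co-sum with the solution from Lemma~\ref{lem:wire}(3). Each step stays within $\C$ and keeps the previous graph as an induced subgraph. The final graph is therefore a $\C$-solution.
\end{proof}

\section{Probe graphs}\label{sect:probe}

In a probe problem, every pair that contains a probe has a value that is fixed by the input. The wires of the previous section do not have this property, since the way they are attached depends on the solution. However, we can fix in advance how to attach a gadget to a pair whose value is already known.

\begin{proposition}\label{prop:partitioned}
There is a polynomial-time reduction from $\Sand(\C)$ to $\PProbe(\C)$.
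\end{proposition}
\begin{proof}
Given a sandwich instance on $W$, start with the edgeless graph on $W$ and proceed in two rounds.
\begin{enumerate}
\item For every mandatory pair $e$, attach a copy of $B$ with $b_1=e$ and $n-2$ new vertices. The new vertices have no neighbors outside this copy at the time they are added.
\item For every forbidden pair $e$ in turn, attach a copy of $A-a_1$ with $a_1=e$ and $n-2$ new vertices. Make the new vertices adjacent to all vertices outside this copy that are present at that time.
\end{enumerate}
Let $G$ be the resulting graph. The set $W$ is independent in $G$, and our instance of $\PProbe(\C)$ is $(G,W)$. For a graph $H$ on $W$, let $G_H$ be obtained from $G$ by adding the edges of $H$.

If $G_H\in\C$, then $H\in\C$. Moreover, $G_H$ has no induced copy of $A$ or $B$. Hence $H$ contains every mandatory pair and no forbidden pair.

Conversely, let $H$ be a $\C$-solution. Then $G_H$ arises from $H$ by clique sums with copies of $B+b_1$, followed by co-sums with copies of $A-a_1$. Thus $G_H\in\C$.
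\end{proof}

\begin{proposition}\label{prop:unpartitioned}
If $\C$ is closed under replication, then there is a polynomial-time reduction from $\PProbe(\C)$ to $\Probe(\C)$.
\end{proposition}
\begin{proof}
Write $b_1=\{w,w'\}$, and let $B^*$ be obtained from $B$ by replicating each vertex other than $w$ and $w'$ once. Given an instance $(G,N)$, let $G'$ be the disjoint union of $G$ and $B^*$, together with all edges between $w$ and the vertices of $G$ outside $N$.

Suppose that adding edges inside $N$ turns $G$ into a graph $G^+\in\C$. The set $N\cup\{w,w'\}$ is independent in $G'$. Add to $G'$ the new edges of $G^+$, the edge $b_1$, and all edges between $w$ and $N$. The result is the clique sum, along $\{w\}$, of two graphs: the join of $G^+$ with the vertex $w$, and $B^*+b_1$. The latter arises from $B+b_1$ by replication. Both graphs are in $\C$, and hence so is the result.

Conversely, suppose that adding edges inside an independent set $N'$ turns $G'$ into a member of $\C$. A vertex and its replica are adjacent, so at least one of the two lies outside $N'$. Hence $B^*$ contains an induced copy of $B$ through $w$ and $w'$ whose other vertices all lie outside $N'$. This copy must receive a new edge, which can only be $b_1$. Therefore $w\in N'$, and so $N'$ contains no vertex of $G$ outside $N$. The graph induced on the vertices of $G$ is thus a member of $\C$ that arises from $G$ by adding edges inside $N$.
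\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:closed}]
Theorem~\ref{thm:closed} follows from Propositions~\ref{prop:hard}, \ref{prop:simulation}, \ref{prop:partitioned}, and~\ref{prop:unpartitioned}. It applies to perfect graphs by Lemma~\ref{lem:perfect} and Theorem~\ref{thm:lovasz}. The three problems in Theorem~\ref{thm:main} are in NP by Theorem~\ref{thm:recognition}.
\end{proof}

\section{Comparability graphs}\label{sect:layers}

We now prove Theorem~\ref{thm:layers}. Fix an odd number $k\geq5$. Co-sums create vertices of large degree, so we need a different way of providing chords for long odd cycles. We will place the vertices in three layers and take a transitive closure.

\begin{definition}
A \emph{layering} of a graph is a proper coloring of its vertices with the \emph{layers} $0,1,2$. The \emph{closure} of a layered graph is obtained by adding every pair that consists of a vertex in layer $0$ and a vertex in layer $2$ with a common neighbor in layer $1$. A layering is \emph{transitive} if the closure adds no new edge.
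\end{definition}

The closure of any layered graph is a comparability graph of height three. Indeed, orient each edge towards its higher layer. A directed path with two edges passes through the layers $0,1,2$, so both of its edges were present originally, and its ends are adjacent in the closure.

\subsection{Three gadgets}

A \emph{gadget} has $k$ vertices $v_1,\dots,v_k$, with indices read modulo $k$. Some of its pairs are \emph{open}, that is, undecided. Every other pair is mandatory if it has the form $v_iv_{i+1}$, and forbidden otherwise. We use three kinds of gadgets.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Gadget & Open pairs & A solution is not $C_k$ only if \\
\hline
clause gadget & $v_1v_3,\ v_2v_4,\ v_3v_5$ & some open pair is an edge\\
or-gadget & $v_1v_3,\ v_2v_4$ & some open pair is an edge\\
nand-gadget & $v_1v_2,\ v_3v_4$ & some open pair is not an edge\\
\hline
\end{tabular}
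\end{center}

We write a layering of a gadget as the sequence of layers of $v_1,\dots,v_k$. Let $t$ denote the alternating sequence $2,0,2,\dots,2$ of odd length $k-4$.

\begin{lemma}\label{lem:layerings}
The gadgets have the following transitive layerings.
\begin{enumerate}
\item[(a)] If exactly one open pair of a clause gadget is an edge, then there is a transitive layering in which this pair, and no other open pair, has one vertex in layer $0$ and one in layer $2$.
\item[(b)] If $v_1v_3$ is an edge of an or-gadget and $v_2v_4$ is not, then $(0,1,2,d,t)$ is a transitive layering for each $d\in\{0,1\}$.
\item[(c)] If $v_3v_4$ is not an edge of a nand-gadget, then $(a,2,b,c,t)$ is a transitive layering for all $a,b,c\in\{0,1\}$, provided that $a=0$ in case $v_1v_2$ is an edge.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(a), let $v_iv_{i+2}$ be the open pair that is an edge. Put $v_{i+1}$ in layer $1$. The other vertices induce an even cycle, which we color alternately with $0$ and $2$. The two neighbors of $v_{i+1}$ are adjacent, so the layering is transitive. Any other open pair either contains $v_{i+1}$, or consists of the ends of a path with two edges on the even cycle. In the latter case its vertices lie in the same layer.

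In~(b) and~(c), adjacent vertices lie in different layers, since $v_5$ and $v_k$ are in layer $2$. In~(b), the two neighbors of $v_2$ are adjacent, and both neighbors of $v_4$ lie in layer $2$. In~(c), every vertex in layer $1$ has only one neighbor.
\end{proof}

Two symmetries give further transitive layerings. The \emph{reversal} of a layering exchanges the layers $0$ and $2$. The \emph{reflection} $v_i\mapsto v_{5-i}$ maps the or-gadget and the nand-gadget to themselves, and exchanges their two open pairs.

\subsection{The reduction}

We reduce from the satisfiability problem for formulas in which every clause has three distinct variables and every variable occurs at most four times. This problem is NP-complete~\cite{Tovey}. An \emph{occurrence} is a literal together with a clause that contains it. Two occurrences are \emph{opposite} if their literals are negations of each other.

Given such a formula, we create the following gadgets. Their vertices are new except where stated.
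\begin{itemize}
\item For every clause we create a clause gadget. Its three open pairs are named $q_o$, where $o$ ranges over the occurrences in the clause.
\item For every occurrence $o$ we create an or-gadget with open pairs $r_o=v_1v_3$ and $s_o=v_2v_4$. We call $v_4$ the \emph{inner} vertex of $s_o$.
\item For every occurrence $o$ we create a nand-gadget whose open pairs are $q_o$ and $r_o$.
\item For every two opposite occurrences $o,o'$ we create one nand-gadget whose open pairs are $s_o$ and $s_{o'}$, and whose vertices $v_2$ and $v_3$ are their inner vertices.
\end{itemize}
Two gadgets share at most two vertices, and if they share two, then these form an open pair of both. So the gadgets do not conflict.

Let $H$ be the graph formed by the mandatory and the open pairs. A pair that lies in no gadget is left undecided if its vertices have a common neighbor in $H$, and is forbidden otherwise. The graph $H$ has maximum degree at most $6$. Hence every vertex lies in at most $6+6\cdot5=36$ pairs that are not forbidden.

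\begin{lemma}\label{lem:triples}
If any two of three given vertices lie in a common gadget, then all three lie in a common gadget.
\end{lemma}
\begin{proof}
This is clear if one of the three vertices belongs to only one gadget. Otherwise, each of them belongs to a \emph{block}, by which we mean the vertex set of a clause gadget, a pair $r_o$, or a pair $s_o$. Blocks are disjoint, and each is contained in a gadget.

Call two blocks adjacent if some gadget meets both. This gadget is then unique. The block $r_o$ is adjacent exactly to $s_o$ and to the block of its clause. The only other adjacencies are between blocks $s_o$ and $s_{o'}$ for opposite occurrences. Hence no three blocks are pairwise adjacent.

If the three vertices lie in one block, we are done. Otherwise they lie in exactly two adjacent blocks. Each of the three then shares a gadget with a vertex of the other block, and this must be the unique gadget that meets both blocks.
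\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Suppose first that the instance has a solution without an induced $C_k$. Every clause has an occurrence $o$ such that $q_o$ is an edge. Then $r_o$ is not an edge, and so $s_o$ is one. For opposite occurrences $o$ and $o'$, the pairs $s_o$ and $s_{o'}$ are not both edges. Hence we can make true all literals whose occurrence $o$ has an edge $s_o$, and this satisfies the formula. So an unsatisfiable formula leads to case~(b).

Now fix a satisfying assignment, and \emph{select} one true occurrence in every clause. If $o$ is selected, we make $q_o$ and $s_o$ edges and $r_o$ a non-edge. Otherwise, we make $r_o$ an edge and $q_o$ and $s_o$ non-edges. Let $G_0$ be the graph consisting of these edges and the mandatory pairs. We construct a layering of $G_0$ that is transitive on every gadget.

Layer the clause gadgets as in Lemma~\ref{lem:layerings}(a). We extend this layering to the nand-gadget on $q_o,r_o$ and to the or-gadget on $r_o,s_o$, separately for each occurrence $o$. In doing so we apply reversal and reflection as needed.

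\begin{itemize}
\item Suppose that $o$ is selected. The vertices of $q_o$ lie in layers $0$ and $2$. We use Lemma~\ref{lem:layerings}(c) with $r_o$ in the role of $v_3v_4$, and with $a=0$ and $b=c=1$. This puts both vertices of $r_o$ in layer $1$. On the or-gadget we use the reflection of the layering in Lemma~\ref{lem:layerings}(b) with $d=1$. It agrees with the layers of $r_o$, and it puts the vertices of $s_o$ in layers $0$ and $2$.

\item Suppose that $o$ is not selected. The layers of the vertices of $q_o$ both lie in $\{0,1\}$ or both lie in $\{1,2\}$. We use Lemma~\ref{lem:layerings}(c) with $q_o$ in the role of $v_3v_4$ and with $a=0$. This puts the vertices of $r_o$ in layers $0$ and $2$, in some order. On the or-gadget we use Lemma~\ref{lem:layerings}(b), with $d=1$ if $o$ is false and $d=0$ if $o$ is true.
\end{itemize}

At this point the following holds. If $o$ is false, then $s_o$ is a non-edge with both vertices in layer $1$. If $o$ is true, then the inner vertex of $s_o$ lies in layer $0$ or $2$. Its other vertex lies in the remaining one of these two layers if $s_o$ is an edge, and in layer $1$ if it is not.

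Of two opposite occurrences exactly one is false. So Lemma~\ref{lem:layerings}(c), with the pair of the false occurrence in the role of $v_3v_4$, extends the layering to each of the remaining nand-gadgets. Every edge of $G_0$ lies in a gadget, so we have obtained a layering of $G_0$.

Let $G$ be the closure of $G_0$, which is a comparability graph of height three. To see that $G$ is a solution, let $xz$ be an edge of $G$ that is not in $G_0$. Then $x$ and $z$ lie in layers $0$ and $2$, and have a common neighbor $y$ in $G_0$ that lies in layer $1$. If $x$ and $z$ were in a common gadget, then Lemma~\ref{lem:triples} would give a gadget containing $x$, $y$, and $z$. The layering is transitive on that gadget, so $xz$ would be an edge of $G_0$, a contradiction. Thus $xz$ lies in no gadget, and its vertices have the common neighbor $y$ in $H$. This means that $xz$ is undecided. So a satisfiable formula leads to case~(a).
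\end{proof}

\section{Classification}\label{sect:classification}

We first collect the classes whose sandwich problem is settled by the two reductions. A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five.

\begin{corollary}\label{cor:classes}
Let $\D$ be a class of graphs.
\begin{enumerate}
\item If $\D$ contains all weakly chordal graphs and no graph with an induced $C_5$, then $\Sand(\D)$, $\PProbe(\D)$, and $\Probe(\D)$ are NP-hard.
\item If $\D$ contains all comparability graphs of height three and, for some odd $k\geq5$, no graph with an induced $C_k$, then $\Sand(\D)$ is NP-hard.
\end{enumerate}
\end{corollary}
\begin{proof}
The second statement is immediate from Theorem~\ref{thm:layers}. For the first, let $\C$ be the class of weakly chordal graphs. A cycle of length at least five, and likewise its complement, is not a clique sum of two smaller graphs and does not arise by replication. Since $\C$ is closed under complementation, it follows that $\C$ is closed, and closed under replication. Here $n=5$, and $C_5$ is the only graph with five vertices outside $\C$.

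Consider the reductions of Propositions~\ref{prop:simulation}, \ref{prop:partitioned}, and~\ref{prop:unpartitioned} for $\C$, applied one after the other. A satisfiable Boolean instance yields solutions in $\C\subseteq\D$. In the converse direction, each of the three proofs uses only that all induced subgraphs with $n$ vertices lie in $\C$. This holds for every member of $\D$.
\end{proof}

The second item applies, for example, to strongly perfect graphs and to perfectly orderable graphs. It also recovers the hardness result of~\cite{CCFS} for graphs without odd holes.

Finally, we return to the problems of~\cite{BP}. A \emph{graph formula} is a Boolean combination of atomic formulas $E(x,y)$ and $x=y$, where $E$ denotes adjacency. Let $\Psi$ be a finite set of graph formulas. A \emph{constraint} is obtained from a formula in $\Psi$ by substituting variables for its variables.

\cproblem{$\C$-SAT$(\Psi)$}
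{A finite set $W$ of variables and a conjunction $\Phi$ of constraints on $W$.}
{Is there a graph in $\C$ with vertex set $W$ in which $\Phi$ holds?}

Unlike in~\cite{BP}, distinct variables here denote distinct vertices. The sandwich problem is the case $\Psi=\{E(x,y),\neg E(x,y)\}$. Over arbitrary graphs, constraints of Horn, dual-Horn, bijunctive, or affine type give non-trivial tractable problems. Over a proper closed class, none of these survives once edges can be prescribed.

\begin{theorem}\label{thm:sat}
Let $\C$ be a proper closed class, and let $\Psi$ be a finite set of graph formulas that contains $E(x,y)$. Then:
\begin{itemize}
\item either every constraint that holds in some member of $\C$ on its variables also holds in the complete graph on these variables, and $\C$-SAT$(\Psi)$ is in P; or
\item $\C$-SAT$(\Psi)$ is NP-hard.
\end{itemize}
For perfect graphs, the problem is NP-complete in the second case.
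\end{theorem}
\begin{proof}
All complete graphs are joins of single vertices and thus lie in $\C$. If the first condition holds, then an instance therefore has a solution if and only if it holds in the complete graph on $W$. This can be checked in polynomial time.

Otherwise, there is a constraint $\phi$, with variable set $U$, that holds in some member of $\C$ on $U$ but not in the complete graph. Among these members choose $F$ with the most edges, and let $f$ be a non-edge of $F$. Let $\phi'$ be the conjunction of $\phi$ and of the constraints $E(x,y)$ for all edges $xy$ of $F$. By the choice of $F$, it is the only graph in $\C$ on $U$ that satisfies $\phi'$.

We reduce from $\Sand(\C)$. Replace every mandatory pair $xy$ by the constraint $E(x,y)$. Replace every forbidden pair $e$ by a copy of $\phi'$ in which $f=e$ and all other variables are new. A solution of the new instance restricts to a $\C$-solution of the sandwich instance. Conversely, a $\C$-solution of the sandwich instance extends to a solution of the new instance by co-sums with copies of $F$, one along each forbidden pair. NP-hardness now follows from Theorem~\ref{thm:closed}. For perfect graphs, membership in NP follows from Theorem~\ref{thm:recognition}.
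\end{proof}

The complements of the members of a closed class again form a closed class. Hence the same theorem holds for sets $\Psi$ that contain $\neg E(x,y)$, with edgeless graphs in place of complete graphs. We have not classified the sets $\Psi$ that contain neither formula.

\end{document}
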